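\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Characteristic sets]{On the characteristic sets of finitely generated linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The characteristic set of a group consists of the characteristics of the fields over which it has a faithful finite-dimensional representation. We prove that the characteristic sets of finitely generated groups are exactly the $\Sigma^0_2$ sets, and that each of them is realized by a finitely presented group. In particular, there is a finitely presented group that is linear in every positive characteristic but is not linear over $\C$.
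\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

Let $\PP$ be the set of primes, and put $\PP_0 = \PP \cup \{0\}$. For $p \in \PP_0$, a group $\Gamma$ is said to be {\it linear in characteristic $p$} if it embeds in $GL_n(K)$ for some $n \geq 1$ and some field $K$ of characteristic $p$. We call
$$
\chi(\Gamma) = \{ p \in \PP_0 \mid \Gamma \text{ is linear in characteristic } p \}
$$
the {\it characteristic set} of $\Gamma$. This paper answers the following question: {\it which subsets of $\PP_0$ are the characteristic sets of finitely generated groups?}

A few values of $\chi$ are familiar. By Mal'cev's theorem, $\chi(\Gamma) = \varnothing$ if $\Gamma$ is finitely generated and not residually finite. The integral Heisenberg group has $\chi = \{0\}$, the lamplighter group $(\Z/p\Z) \wr \Z$ has $\chi = \{p\}$, and right-angled Artin groups have $\chi = \PP_0$ (see \cite{BN}). The dependence of linearity on the characteristic was investigated by J.O.~Button \cite{Bu1}, \cite{Bu2}. He studied the least degree $m_p(\Gamma)$ of a faithful representation in characteristic $p$, and showed, for instance, that Gersten's free-by-cyclic group is not linear in any positive characteristic. However, the standard obstructions to linearity, which come from solvable subgroups, forced unipotent elements, or superrigidity, leave room for at most one characteristic. As far as we know, the only sets previously realized by finitely generated groups are $\varnothing$, the singletons, and $\PP_0$.

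One might expect some form of the Lefschetz principle to restrict $\chi(\Gamma)$. Indeed, if $m_p(\Gamma)$ is bounded on an infinite set of primes, then an ultraproduct argument gives $0 \in \chi(\Gamma)$. For matroids, such restrictions are the whole story: by results of Rado, V\'amos, Reid, and Kahn, their characteristic sets are the finite subsets of $\PP$ and the cofinite sets containing $0$ (see \cite{Ka} and \cite[\S 6.8]{Ox}). The corresponding problem for matroids over division rings was recently solved by Y.~Chen, A.~Li, and S.~Wang \cite{CLW}. Their answer involves computability, but an infinite characteristic set still has to contain $0$.

For groups, it turns out that computability is the only constraint. Recall that a set $S$ of nonnegative integers is a {\it $\Sigma^0_2$ set} if there is a decidable relation $\mathcal{R}$ such that
\begin{equation}\label{E:Sigma}
p \in S \iff \exists\, n \geq 1 \ \ \forall\, l \geq 1 \ \ \mathcal{R}(p,n,l).
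\end{equation}
All recursively enumerable sets and their complements are of this form.

\vskip2mm

\noindent {\bf Theorem 1.} {\it For a subset $S \subset \PP_0$, the following conditions are equivalent:}
\begin{itemize}
\item[(i)] {\it $S = \chi(\Gamma)$ for some finitely generated group $\Gamma$;}
\item[(ii)] {\it $S = \chi(\Gamma)$ for some finitely presented group $\Gamma$;}
\item[(iii)] {\it $S$ is a $\Sigma^0_2$ set.}
\end{itemize}

\vskip2mm

Thus, some finitely presented group is linear in every positive characteristic, but not over $\C$. Others are linear precisely in characteristics $2$ and $3$, or precisely in characteristics $0$ and $2$, or in an undecidable set of characteristics. Without finite generation, the remaining constraint disappears.

\vskip2mm

\noindent {\bf Theorem 2.} {\it Every subset of $\PP_0$ is the characteristic set of a countable group.}

\vskip2mm

Both theorems are proved in \S \ref{S:Main}. We first encode $S$ in the finite-dimensional representations of a finitely presented ring $R$, and then pass to a Steinberg group $G$ over $R$. The representations of $G$ are controlled by means of algebraic rings, a method due to M.~Kassabov and M.~Sapir \cite{KS} and developed by I.A.~Rapinchuk \cite{R1}. (The technique of prescribing the representations of a group through the choice of a ring was applied to character varieties in \cite{R2}.) The group $G$ need not be linear at all. What we obtain is a free subgroup of $G$ that survives in some representation of $G$ in characteristic $p$ exactly when $p \in S$. Our third result converts any condition of this kind into the linearity of a group.

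\vskip2mm

\noindent {\bf Theorem 3.} {\it Let $G$ be a finitely presented group and $\Phi \subset G$ a finitely generated free subgroup. There exists a finitely presented group $\Gamma$ with the following property: for every $p \in \PP_0$, the group $\Gamma$ is linear in characteristic $p$ if and only if $G$ has a finite-dimensional representation in characteristic $p$ that is injective on $\Phi$.}

\vskip2mm

The proof occupies \S \ref{S:Transfer}. The group $\Gamma$ contains $\Phi$, and every representation of $\Gamma$ gives rise to a representation of $G$, although $G$ need not be a subgroup of $\Gamma$. To arrange this, we use Grothendieck's theorem on profinite completions \cite{Gr} and the fiber products of Platonov--Tavgen' \cite{PT} and Bridson--Grunewald \cite{BG}. Such fiber products were used to control the representations of a linear group by H.~Bass and A.~Lubotzky \cite{BL}. The main new step is to assemble many of them along a $2$-complex with fundamental group $G$ in such a way that the resulting group remains linear.

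\section{Preliminaries on amalgams and fiber products}\label{S:Prelim}

All groups whose representations we consider are countable, and all representations are finite-dimensional. Rings and their homomorphisms are unital. Whenever a characteristic $p$ has been fixed, $K$ denotes an uncountable algebraically closed field of characteristic $p$. Every countable field of characteristic $p$ embeds in $K$, so it suffices to work with representations over $K$. By a {\it new variable} we mean an element of $K$ that is transcendental over the countable field generated by the matrix entries and function values introduced so far. A representation is {\it unipotent-free} if no element $g \neq 1$ has unipotent image; such a representation is faithful.

A {\it matrix coefficient} of a group $L$ is a function $g \mapsto \xi(\rho(g)v)$, where $\rho \colon L \to GL(V)$ is a representation, $v \in V$, and $\xi \in V^*$. These functions form a $K$-algebra. Given subgroups $H \subset B \subset L$, we say that a matrix coefficient $f$ of $L$ {\it cuts out $H$ in $B$} if
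$$
f(hgh') = f(g) \ \ \text{for all } h, h' \in H, \ g \in L, \qquad \text{and} \qquad \{ g \in B \mid f(g) = 0 \} = H.
$$

\begin{lemma}\label{L:Cut}
Let $H \subset B \subset L$ be groups.

{\rm (i)} Suppose that $\alpha, \beta \colon L \to GL_n(K)$ agree on $H$, and that $\alpha(g)\beta(g)^{-1}$ is not unipotent for any $g \in B \setminus H$. Then some matrix coefficient of $L$ cuts out $H$ in $B$.

{\rm (ii)} If a representation $\alpha$ of $L$ is injective on $B$, then some matrix coefficient of $L$ cuts out $\{1\}$ in $B$.
\end{lemma}
\begin{proof}
Let $s$ and $s_{ij}$ be new variables. For (i), take
$$
f(g) = \det\left(s - \alpha(g)\beta(g)^{-1}\right) - (s-1)^n.
$$
This is a polynomial in matrix coefficients of $\alpha$ and of the dual of $\beta$. It vanishes exactly when $\alpha(g)\beta(g)^{-1}$ is unipotent, and replacing $g$ by $hgh'$ merely conjugates that matrix by $\alpha(h)$. For (ii), take $f(g) = \sum s_{ij} (\alpha(g) - 1)_{ij}$.
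\end{proof}

In the situation of (i), we will also say that the pair $(\alpha, \beta)$ cuts out $H$ in $B$.

Let $L_0, L_1, \dots, L_r$ be groups, and for $1 \leq i \leq r$ let $H_i$ be a common subgroup of $L_0$ and $L_i$. The group $L$ obtained by amalgamating each $L_i$ with $L_0$ along $H_i$ will be called a {\it star amalgam} with {\it center} $L_0$. The groups $L_0, \dots, L_r$ embed in $L$ and are called its {\it factors}. An element of $L$ is {\it elliptic} if it is conjugate into a factor.

The next proposition uses conjugation by a matrix with a transcendental parameter, as in the work of P.~Shalen \cite{Sh}. For $r = 1$, it is a variant of a criterion of S.~Douba and K.~Tsouvalas \cite[Theorem 2.1]{DT}.

\begin{prop}\label{P:Bend}
Let $L$ be a star amalgam as above, and let $\rho_0$ be a representation of $L$ that is injective on every factor. Suppose that each $H_i$ is cut out in $L_0$, and also in $L_i$, by matrix coefficients of $L$. Then $L$ has a faithful representation $\rho$ such that, whenever $\rho(g)$ is unipotent, $g$ is elliptic and $\rho_0(g)$ is unipotent.
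\end{prop}
\begin{proof}
If $f$ and $f'$ cut out $H_i$ in $L_0$ and $L_i$, respectively, put $f_i = f + sf'$ with $s$ a new variable. Then $f_i$ cuts out $H_i$ in both groups. Let $V_i$ be the finite-dimensional space spanned by the right translates of $f_i$, let $v_i = f_i \in V_i$, and let $\xi_i$ be evaluation at $1$. Both $v_i$ and $\xi_i$ are fixed by $H_i$.

Let $\sigma$ be the direct sum of the $V_i$ and of a trivial representation with basis $e_{ii'}$ $(i \neq i')$. Replace $v_{i'}$ by $v_{i'} + \sum_{i \neq i'} e_{ii'}$ and $\xi_i$ by $\xi_i + \sum_{i' \neq i} e^*_{ii'}$. We then have
$$
\xi_i(\sigma(g) v_i) = f_i(g) \qquad \text{and} \qquad \xi_i(\sigma(g) v_{i'}) = 1 \ \ \text{for } i \neq i'.
$$
The operator $E_i = v_i \otimes \xi_i$ commutes with $\sigma(H_i)$, and $E_i^2 = f_i(1)E_i = 0$. So, for a new variable $t$, there is a representation $\sigma_t$ of $L$ that equals $\sigma$ on $L_0$ and is given on $L_i$ by
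$$
\sigma_t(l) = (1 + tE_i)\sigma(l)(1 - tE_i) = -t^2 f_i(l) E_i + (\text{terms of lower degree in } t).
$$
A non-elliptic element $g$ is conjugate to a product $l_1 m_1 \cdots l_n m_n$, where $n \geq 1$, $l_{\nu} \in L_{i_\nu} \setminus H_{i_\nu}$, $m_\nu \in L_0$, and $m_\nu \notin H_{i_\nu}$ whenever $i_\nu = i_{\nu+1}$ (indices modulo $n$). The coefficient of $t^{2n}$ in $\tr\, \sigma_t(g)$ is
$$
(-1)^n \prod_{\nu = 1}^n f_{i_\nu}(l_\nu) \, \xi_{i_\nu}(\sigma(m_\nu) v_{i_{\nu+1}}) \neq 0.
$$
Hence $\sigma_t(g)$ is not unipotent, and $\rho = \rho_0 \oplus \sigma_t$ has the required properties.
\end{proof}

We will need the following form of the linearity of right-angled Artin groups (cf. \cite{BN}).

\begin{cor}\label{C:RAAG}
A finitely generated right-angled Artin group $L$ has a unipotent-free representation in every characteristic.
\end{cor}
\begin{proof}
We induct on the number of standard generators. Let $v$ be one of them, let $L_0$ be generated by the others, and let $H \subset L_0$ be generated by the neighbors of $v$. Then $L = L_0 *_H L_1$ with $L_1 = H \times \langle v \rangle$, and $L$ retracts onto each of $L_0$, $L_1$, and $H$. By induction, $L_0$ has a unipotent-free representation. So does $L_1$, since $v$ can be made to act on an extra summand by a new variable. Pull these two representations back to $L$, and let $\alpha$ be their sum. If $r$ is the retraction onto $H$, then $(\alpha, \alpha \circ r)$ cuts out $H$ in both factors. Now apply Proposition \ref{P:Bend} with $\rho_0 = \alpha$.
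\end{proof}

Next, we turn to profinite completions. If an inclusion $P \subset A$ of finitely generated groups induces an isomorphism $\widehat{P} \to \widehat{A}$, then by \cite[Th\'eor\`eme 1.2]{Gr}, restriction is an equivalence between the categories of representations of $A$ and $P$ over any field. In other words:
\begin{equation}\label{E:Gr}
\text{\it every homomorphism $P \to GL_n(K)$ extends uniquely to $A$.}
\end{equation}
The following statement is the construction of \cite{BG}, applied to a subgroup of a right-angled Artin group.

\begin{prop}\label{P:Pair}
There exist finitely presented groups $P \subset A$ and an element $a \in A \setminus P$ such that

{\rm (i)} the map $\widehat{P} \to \widehat{A}$ is an isomorphism;

{\rm (ii)} $a$ has infinite order, and $A$ retracts onto $\langle a \rangle$;

{\rm (iii)} $A$ has a unipotent-free representation in every characteristic.
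\end{prop}
\begin{proof}
Higman's group $Q$ is infinite and has no nontrivial finite quotients \cite{H1}. It has a finite classifying space, and $H_2(Q, \Z) = 0$ (see \cite{DV}). The Rips construction \cite{Ri} provides an epimorphism $B \to Q$ with finitely generated kernel $N$, where $B$ has a finite $C'(1/6)$ presentation. By \cite{W}, \cite{Ag}, and \cite{HW}, a finite-index subgroup of $B$ embeds in a finitely generated right-angled Artin group. This subgroup still maps onto $Q$ with finitely generated kernel, so we may assume that it is $B$ itself.

Let $P_0 \subset B \times B$ be the fiber product over $Q$. Since $N$ is finitely generated, $B$ is finitely presented, and $Q$ is of type $F_3$, the group $P_0$ is finitely presented by the 1-2-3 Theorem \cite{BBMS}. Since $\widehat{Q} = 1$ and $H_2(Q,\Z) = 0$, the inclusion $P_0 \subset B \times B$ induces an isomorphism of profinite completions \cite[Theorem 5.1]{BG}. Take $A = B \times B \times \Z$, $P = P_0 \times \Z$, and $a = (b, 1, z)$, where $b \in B \setminus N$ and $z$ generates $\Z$. Then (i) and (ii) are clear, and (iii) follows from Corollary \ref{C:RAAG}.
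\end{proof}

Finally, we record a standard fact about graphs of spaces (cf. \cite{SW}). A map between possibly disconnected complexes is {\it $\pi_1$-injective} if it is injective on fundamental groups for every choice of base point.

\begin{lemma}\label{L:Spaces}
Let $W = W_0 \cup (E \times [0,1])$, where $W_0$ and $E$ are CW complexes and both attaching maps $E \to W_0$ are cellular and $\pi_1$-injective. Let $Y_0 \subset W_0$ be a $\pi_1$-injective subcomplex, and let $E'$ be a union of components of $E$ that is sent into $Y_0$ by both attaching maps. Then $Y = Y_0 \cup (E' \times [0,1])$ is $\pi_1$-injective in $W$.
\end{lemma}
\begin{proof}
The components of $Y$ and $W$ define graphs of groups. The inclusion is injective on the sets of edges, induces isomorphisms of edge groups, and induces injections of vertex groups. It therefore takes reduced words to reduced words, and the assertion follows from the normal form theorem \cite[Ch.~I, \S 5.2]{Se}.
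\end{proof}

\section{A form of rigidity for Steinberg groups}\label{S:Rigid}

For a ring $R$ and $N \geq 3$, let $\St_N(R)$ be the Steinberg group, with its usual generators $x_{ij}(r)$ (see \cite[\S 5]{Mil}). If $R$ is a finitely presented ring and $N \geq 4$, then $\St_N(R)$ is a finitely presented group \cite[Theorem 3]{KM}. A {\it representation} of $R$ is a ring homomorphism $\delta \colon R \to M_d(K)$. It induces a homomorphism $\delta_* \colon GL_n(R) \to GL_{nd}(K)$.

\begin{thm}\label{T:Rigid}
Let $R$ be a countable ring, $\Phi$ a nonabelian free group of finite rank, and $\iota \colon \Phi \to GL_n(R)$ a homomorphism. There is a homomorphism $\varphi \colon \Phi \to \St_{2n+1}(R)$ such that, in every characteristic, the following are equivalent:

{\rm (a)} $\rho \circ \varphi$ is injective for some representation $\rho$ of $\St_{2n+1}(R)$ over $K$;

{\rm (b)} $\delta_* \circ \iota$ is injective for some representation $\delta$ of $R$ over $K$;

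{\rm (c)} $\delta_* \circ \iota$ is injective for some irreducible representation $\delta$ of $R$ over $K$.
\end{thm}

The main point is the lemma below. The algebraic ring in its proof, and the use of powers of the ideal of the origin, come from \cite{KS}.

\begin{lemma}\label{L:AlgRing}
Let $\rho \colon \St_N(R) \to GL_m(K)$ be a representation, where $N \geq 3$. There exist a representation $\delta$ of $R$, possibly of dimension zero, a two-sided ideal $I_0 \subset R$ of finite index, and an integer $c \geq 1$ such that $\rho$ factors through $\St_N(R/I^c)$, where $I = I_0 \cap \ker \delta$.
\end{lemma}
\begin{proof}
Put $f(r) = \rho(x_{13}(r))$, and let $\cA$ be the Zariski closure of $f(R)$. It is a commutative algebraic group, which we write additively. By \cite[\S 9]{Mil}, there are elements $w, w'$ in the image of $\rho$ that conjugate $f(r)$ to $\rho(x_{12}(r))$ and $\rho(x_{23}(r))$, respectively, for all $r$. The regular map
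$$
(y,z) \mapsto y \cdot z = [\, w y w^{-1}, \, w' z w'^{-1}]
$$
satisfies $f(r) \cdot f(s) = f(rs)$. By density, it makes $\cA$ a ring, and $f$ is a ring homomorphism. Left and right multiplications are endomorphisms of the algebraic group $\cA$, so the identity component $\cA^\circ$ is a two-sided ideal. Set $I_0 = f^{-1}(\cA^\circ)$.

Let $\lambda_y$ denote left multiplication by $y$, and let $\delta(r)$ be the differential of $\lambda_{f(r)}$ at $0$. Then $\delta$ is a representation of $R$ on the Lie algebra of $\cA$. Let $\m \subset K[\cA]$ be the ideal of the point $0$, and put
$$
Z_\nu = \{ y \in \cA \mid \lambda_y^*(\m) \subset \m^\nu \}.
$$
For $u \in \m$, we can write $u(y \cdot z) = \sum u_i(y) u'_i(z)$ with $u_i, u'_i \in K[\cA]$, and the condition $\sum u_i(y)u'_i \in \m^\nu$ is linear in the $u_i(y)$. Thus, the $Z_\nu$ form a descending chain of closed sets, which stabilizes at some $\nu_0$. If $y \in Z_{\nu_0}$, then $\lambda_y^*(\m) \subset \bigcap_\nu \m^\nu$. By Krull's intersection theorem, the latter ideal vanishes on the irreducible variety $\cA^\circ$, so $y \cdot \cA^\circ = 0$.

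Now $f(\ker \delta) \subset Z_2$ and $Z_\nu \cdot Z_{\nu'} \subset Z_{\nu\nu'}$. Choosing $c$ with $2^{c-1} \geq \nu_0$, we obtain $f(I^c) = 0$. Every $x_{ij}(r)$ is conjugate to $x_{13}(\pm r)$, so $\rho$ kills $x_{ij}(I^c)$ for all $i \neq j$, as required.
\end{proof}

\noindent {\it Proof of Theorem \ref{T:Rigid}.} We use two properties of $\Phi$: it has no nontrivial solvable normal subgroup, and finitely many nontrivial normal subgroups always have nontrivial intersection.

Let $\epsilon$ be the automorphism of $\Phi$ that inverts each element of a basis, and let $\iota' = \iota \oplus (\iota \circ \epsilon) \colon \Phi \to GL_{2n}(R)$. By Whitehead's lemma, $\iota'$ takes each basis element to a product of elementary matrices. So $\iota'$ lifts to a homomorphism $\varphi \colon \Phi \to \St_{2n+1}(R)$ whose values are words in the $x_{ij}(r)$ with $i, j \leq 2n$. The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) are then clear.

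Assume (a), and apply Lemma \ref{L:AlgRing} with $N = 2n+1$. For an ideal $J$, let $\Phi(J)$ be the kernel of the reduction of $\iota'$ modulo $J$. The image of $\Phi(I^c)$ in $\St_N(R/I^c)$ is central, by the argument of \cite[Theorem 5.1]{Mil}. Indeed, the subgroup generated by the elements $x_{iN}(r)$ maps injectively to $GL_N(R/I^c)$ and is normalized by the image of $\Phi$, hence it is centralized by the image of $\Phi(I^c)$. The same holds for the subgroup generated by the $x_{Ni}(r)$, and these two subgroups generate the whole group.

Since $\rho \circ \varphi$ is injective, $\Phi(I^c)$ is abelian, hence trivial. The group $\Phi(I)/\Phi(I^c)$ is nilpotent, so $\Phi(I)$ is trivial as well. If $\Psi = \ker(\delta_* \circ \iota)$, then
$$
\Phi(I) = \Phi(I_0) \cap \Psi \cap \epsilon(\Psi).
$$
As $\Phi(I_0)$ has finite index, we conclude that $\Psi = 1$, which is (b).

Finally, assume (b), and let $\delta_i$ be the composition factors of $\delta$. The intersection of the kernels of the maps $(\delta_i)_* \circ \iota$ embeds in a unipotent group, so it is trivial. One of these kernels is therefore trivial, which gives (c). \hfill $\Box$

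\section{Proofs of Theorems 1 and 2}\label{S:Main}

In this section, we take Theorem 3 for granted; its proof in \S \ref{S:Transfer} uses only \S \ref{S:Prelim}.

The implication (ii) $\Rightarrow$ (i) of Theorem 1 is trivial. For (i) $\Rightarrow$ (iii), let $\Gamma$ be finitely generated, and let $k_p$ be the prime field of characteristic $p$. A finitely generated field is a finite extension of a purely transcendental one. By restriction of scalars, $p \in \chi(\Gamma)$ if and only if $\Gamma$ embeds in $GL_n(k_p(t_1, \dots, t_d))$ for some $n$ and $d$. Whether a word in given matrices of this kind equals $1$ is decidable, uniformly in all the data. We may assume that $\chi(\Gamma) \neq \varnothing$, so that $\Gamma$ has solvable word problem. Then $p \in \chi(\Gamma)$ if and only if {\it there exists} a tuple of such matrices, indexed by the generators of $\Gamma$, such that {\it every} word is trivial on the tuple precisely when it is trivial in $\Gamma$. This condition has the form (\ref{E:Sigma}).

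It remains to prove (iii) $\Rightarrow$ (ii). For $S = \varnothing$, take the Baumslag--Solitar group $\langle a, b \mid ab^2a^{-1} = b^3 \rangle$, which is not residually finite. Now let $S \neq \varnothing$ be given by (\ref{E:Sigma}). Let $\cW$ be the set of positive integers that are {\it not} of the form $p^n$ with $p \in \PP$, $n \geq 1$, and $\mathcal{R}(p,n,l)$ true for all $l$. Then $\cW$ is recursively enumerable, and for a prime $p$,
\begin{equation}\label{E:W}
p \in S \iff \text{some positive multiple of } p \text{ lies outside } \cW.
\end{equation}
We first express membership in $\cW$ through the faithfulness of representations of a free group.

\begin{lemma}\label{L:Free}
There exist a finitely generated commutative ring $\cO$, units $t, y \in \cO$, a nonabelian free group $\Phi$ of finite rank, and a homomorphism $\iota \colon \Phi \to GL_{34}(\cO)$ such that the following holds in every characteristic.

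{\rm (i)} Let $\zeta \colon \cO \to K$ be a ring homomorphism. If $\zeta(t)$ is a root of unity, or if $\zeta(y) = \zeta(t)^m$ for some $m \in \cW$, then $\zeta_* \circ \iota$ is not injective.

{\rm (ii)} If $m \geq 1$ and $m \notin \cW$, then there is a ring homomorphism $\zeta \colon \cO \to K$ such that $\zeta(y) = \zeta(t)^m$ and $\zeta_* \circ \iota$ is injective.
\end{lemma}
\begin{proof}
Put $u_m = s_1^m s_2 s_1^{-m} s_3^m s_4^{-1} s_3^{-m}$. The group $\langle s_1, \dots, s_4 \mid u_m \ (m \in \cW) \rangle$ is an amalgam of two free groups, in which $u_m = 1$ if and only if $m \in \cW$. By Higman's embedding theorem \cite{H2}, it is a subgroup of a finitely presented group $\langle s_1, \dots, s_\ell \mid q_1, \dots, q_{\ell'} \rangle$ whose first four generators are the given ones. Let $F$ be free on $s_1, \dots, s_\ell$, and let $\Phi_0$ be free on $g_1, \dots, g_{\ell + \ell'}$. Following Mihailova \cite{Mih}, define $\kappa \colon \Phi_0 \to F \times F$ by $\kappa(g_i) = (s_i, s_i)$ for $i \leq \ell$ and $\kappa(g_{\ell+i}) = (q_i, 1)$. The image of $\kappa$ is the fiber product over the finitely presented group, so
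\begin{equation}\label{E:Mih}
(u_m, 1) \in \kappa(\Phi_0) \iff m \in \cW.
\end{equation}

Let $z, t, y, \lambda$ be indeterminates, and let $\Xi$ and $C$ be matrices of indeterminates of sizes $4 \times 4$ and $2 \times 2$. Set
$$
d(t) = \begin{pmatrix} t & 0 \\ 0 & t^{-1} \end{pmatrix}, \qquad Y = \begin{pmatrix} z^2+1 & z \\ z & 1 \end{pmatrix}, \qquad Y_i(t) = Y^i d(t) Y^{-i}.
$$
For $n \geq 1$, the entries of $Y^n$ are monic of degrees $2n$, $2n-1$, $2n-1$, $2n-2$. As $\det Y = 1$, no nontrivial power of $Y$ has a zero entry, in any characteristic. If all the exponents are nonzero, the coefficient of $t^{\sum |m_i|}$ in the trace of $\prod_i d(t)^{m_i} Y^{n_i}$ is a product of such entries. So $d(t)$ and $Y$ freely generate a free group over $k_p(z,t)$ for every $p$, and hence so do the $Y_i(t)$, $i \geq 1$.

Define a representation $\theta$ of $F$ by $\theta(s_i) = Y_i(t)$, and let $\bar{\kappa}$ be the $4$-dimensional representation of $\Phi_0$ obtained by applying $\theta$ to both components of $\kappa$. Put
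$$
u = \left( Y_1(y) Y_2(t) Y_1(y)^{-1} Y_3(y) Y_4(t)^{-1} Y_3(y)^{-1} \right) \oplus 1_2, \qquad f(g) = \tr\left( \Xi \, (\bar{\kappa}(g) - u) \right).
$$
When $y = t^m$, the matrix $u$ becomes $\theta(u_m) \oplus 1_2$. Let $\cO$ be obtained from the polynomial ring over $\Z$ in all our indeterminates by inverting $t$, $y$, $\lambda$, $\det C$, and $f(1)$.

Let $\pi$ be the representation of $\Phi_0$ on $M_4(\cO) \oplus \cO$ given by $\pi(g)(X,c) = (\bar{\kappa}(g)X, c)$. Put $v = (1_4, 1)$ and $\xi(X,c) = f(1)^{-1}\tr(\Xi(X - cu))$. Then $E = v \otimes \xi$ is an idempotent of trace $1$, and
\begin{equation}\label{E:Idem}
E \pi(g) E = \frac{f(g)}{f(1)} \, E.
\end{equation}
Let $\pi'$ be the representation of $\Phi_0$ with $\pi'(g_i) = C Y_i(t) C^{-1}$. We define $\iota$ on $\Phi = \Phi_0 * \langle \tau \rangle$ by
$$
\iota(g) = \pi(g) \otimes \pi'(g) \ \ (g \in \Phi_0), \qquad \iota(\tau) = (1 - E) \otimes 1_2 + E \otimes d(\lambda).
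$$
In the rest of the proof, all matrices are specialized by $\zeta$.

(i) If $\zeta(t)$ is a root of unity, then $\iota(g_1)$ has finite order. Suppose that $\zeta(y) = \zeta(t)^m$ with $m \in \cW$. By (\ref{E:Mih}), there is $g \neq 1$ in $\Phi_0$ with $f(g) = 0$. For $\tau' = g \tau g^{-1}$, formula (\ref{E:Idem}) gives $(\iota(\tau) - 1)(\iota(\tau') - 1) = 0$. So the image of $\iota(\tau') - 1$ is invariant under both $\tau$ and $\tau'$, with $\tau$ acting trivially on it and $\tau'$ acting trivially on the quotient. Hence the free group $\langle \tau, \tau' \rangle$ of rank $2$ has solvable image.

(ii) Give algebraically independent values to $z$, $t$, $\lambda$, and the entries of $\Xi$ and $C$, and set $y = t^m$. Since $\theta$ is injective, (\ref{E:Mih}) shows that $f(g) \neq 0$ for all $g \in \Phi_0$. In particular, $f(1) \neq 0$, so we get a homomorphism $\zeta \colon \cO \to K$. The representation $\pi'$ is injective and $\Phi_0$ has trivial center. Thus, for $g \neq 1$, the matrix $\pi'(g)$ is a generic conjugate of a nonscalar invertible matrix, and so it has no zero entries.

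Now $\iota$ is injective on $\langle \tau \rangle$, and also on $\Phi_0$, because $\pi'$ is a summand of $\pi \otimes \pi'$. An element not conjugate into one of these subgroups is conjugate to $\tau^{m_1} h_1 \cdots \tau^{m_n} h_n$, with $n \geq 1$, $m_i \neq 0$, and $h_i \in \Phi_0 \setminus \{1\}$. By (\ref{E:Idem}), the coefficient of $\lambda^{\sum |m_i|}$ in its trace is $\prod_i f(h_i)/f(1)$ multiplied by one entry of each $\pi'(h_i)$. This is nonzero, so the element acts nontrivially.
\end{proof}

Next, we force the relation $y = t^m$, with $m$ divisible by the characteristic. Let $R_+$ be the $\cO$-algebra with generators $T^{\pm 1}, N, X_+, X_-, B_1, \dots, B_4$ and relations
$$
TN = NT, \qquad TX_{\pm} = t^{\pm 1} X_{\pm} T, \qquad N X_{\pm} = X_{\pm}(N \pm 1),
$$
$$
T - y = B_1X_+, \qquad N = B_2X_+, \qquad T - t = B_3X_-, \qquad N - 1 = B_4X_-.
$$
Since $\cO$ is commutative and finitely generated, $R_+$ is a finitely presented ring. Let $\iota_+ \colon \Phi \to GL_{34}(R_+)$ be induced by $\iota$.

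\begin{lemma}\label{L:Ring}
The pair $(R_+, \iota_+)$ satisfies the equivalent conditions of Theorem \ref{T:Rigid} in characteristic $p$ if and only if $p \in S \setminus \{0\}$.
\end{lemma}
\begin{proof}
Let $p \in S \setminus \{0\}$. By (\ref{E:W}), there is a positive multiple $m \notin \cW$ of $p$. Let $\cO$ act on $K^m$ through the homomorphism $\zeta$ of Lemma \ref{L:Free}(ii). On a basis $v_1, \dots, v_m$, set
$$
Tv_i = \zeta(t)^i v_i, \qquad Nv_i = i v_i, \qquad X_{\pm} v_i = v_{i \pm 1},
$$
where $v_0 = v_{m+1} = 0$. The first row of relations holds. The operators $T - y$ and $N$ vanish on $\ker X_+ = Kv_m$, while $T - t$ and $N - 1$ vanish on $\ker X_- = Kv_1$. So operators $B_i$ satisfying the second row exist. For the resulting representation $\delta$, the map $\delta_* \circ \iota_+$ is a sum of copies of $\zeta_* \circ \iota$, hence is injective.

Conversely, let $\delta$ be irreducible with $\delta_* \circ \iota_+$ injective. By Schur's lemma, $\cO$ acts through a homomorphism $\zeta \colon \cO \to K$, and $\zeta_* \circ \iota$ is injective. By Lemma \ref{L:Free}(i), $\zeta(t)$ is not a root of unity. The operators $X_{\pm}$ take a common eigenvector of $T$ and $N$ to another one, or to zero, and they multiply the nonzero eigenvalue of $T$ by $\zeta(t)^{\pm 1}$. So each common eigenvector is killed by powers of both $X_+$ and $X_-$.

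We can therefore find a common eigenvector $v$ with $X_-v = 0$. The relations give $Tv = \zeta(t)v$ and $Nv = v$. Let $m \geq 1$ be minimal with $X_+^m v = 0$. The vector $X_+^{m-1}v$ has eigenvalues $\zeta(t)^m$ and $m$, and it lies in $\ker X_+$. Hence $\zeta(y) = \zeta(t)^m$, and $m = 0$ in $K$. Thus $p$ is a prime dividing $m$. By Lemma \ref{L:Free}(i), $m \notin \cW$, so $p \in S$ by (\ref{E:W}).
\end{proof}

If $0 \notin S$, take $R = R_+$ with the homomorphism $\iota_+$. If $0 \in S$, take the finitely presented ring $R = R_+ \times \Z$ with the homomorphism $(\iota_+, \iota_0)$, where $\iota_0$ is any embedding of $\Phi$ in $GL_{34}(\Z)$. An irreducible representation of this product factors through one of the two factors, and the factor $\Z$ gives a faithful representation of $\Phi$ exactly in characteristic $0$.

In either case, Theorem \ref{T:Rigid} yields a homomorphism $\varphi$ from $\Phi$ to the finitely presented group $G = \St_{69}(R)$ such that $p \in S$ if and only if $\rho \circ \varphi$ is injective for some representation $\rho$ of $G$ in characteristic $p$. As $S \neq \varnothing$, the map $\varphi$ is injective. Applying Theorem 3 to $\varphi(\Phi) \subset G$, we obtain a finitely presented group $\Gamma$ with $\chi(\Gamma) = S$. This proves Theorem 1.

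\vskip2mm

\noindent {\it Proof of Theorem 2.} Given $S \subset \PP_0$, let $\Lambda$ be the direct sum of the Pr\"ufer groups $\Z(q^\infty)$ over all primes $q \notin S$. If the characteristic of $K$ lies in $S \cup \{0\}$, then $\Lambda$ embeds in $K^\times$. In characteristic $q > 0$, the $q$-elements of $GL_n(K)$ are unipotent and so have bounded order. Hence $\chi(\Lambda) = S \cup \{0\}$. If $0 \notin S$, take $\Gamma$ with $\chi(\Gamma) = \PP$ from Theorem 1. Then $\chi(\Lambda \times \Gamma) = \chi(\Lambda) \cap \chi(\Gamma) = S$. \hfill $\Box$

\section{Proof of Theorem 3}\label{S:Transfer}

Fix $P \subset A$ and $a$ as in Proposition \ref{P:Pair}. Choose a finite presentation of $G$ whose generators include a basis of $\Phi$, and triangulate the presentation complex. After a barycentric subdivision, we obtain a finite connected simplicial $2$-complex $X$, with vertices numbered $0, 1, \dots, k$, and a connected graph $Z \subset X$ containing $0$ such that
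$$
\pi_1(X,0) = G, \qquad \pi_1(Z,0) = \Phi,
$$
and $Z$ is a full subcomplex of $X$. By attaching new triangles along single edges, we may assume that every edge lies in a triangle. The triangles of $X$ and the graph $Z$ will be called the {\it pieces}. Two distinct pieces either have at most one common vertex, or have exactly two, which span a common edge. Each edge is oriented from its smaller vertex to its larger one.

\subsection*{The group $\Gamma$}
For a connected CW complex $C$, let $\overline{C}$ be obtained by identifying all of its vertices, and put $F(C) = \pi_1(\overline{C})$. This group has a generator $x_e$ for each edge and a relation for each $2$-cell. If $u$ is a vertex and $T$ a maximal tree of $C$, then
\begin{equation}\label{E:Split}
F(C) = \pi_1(C,u) * F(T),
\end{equation}
where $F(T)$ is free on the edges of $T$. (To see this, replace each generator outside $T$ by the corresponding loop at $u$.) In particular, $x_e$ has infinite order if $e$ has distinct endpoints.

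For a connected subcomplex $C \subset X$, let $H(C)$ be the star amalgam with center $F(C)$ and one further factor $A_e \simeq A$ for each edge $e$ of $C$, in which $a \in A_e$ is identified with $x_e$. We write $P_e$ for the copy of $P$ in $A_e$.

Write the elements of $\bA = A^k$ as sequences $(\alpha_0, \alpha_1, \dots, \alpha_{k+1})$ with $\alpha_0 = \alpha_{k+1} = 1$. A sequence {\it jumps} at the vertex $v$ if its terms in positions $v$ and $v+1$ differ. Let $\bA_C$ be the subgroup of sequences that jump only at vertices of $C$, and let $\bP_C = \bA_C \cap P^k$. If $C$ has $c+1$ vertices, then the pair $\bP_C \subset \bA_C$ is isomorphic to $P^c \subset A^c$.

For $v \leq w$ and $b \in A$, let $j_{vw}(b) \in \bA$ have $b$ in positions $v+1, \dots, w$ and $1$ elsewhere. Thus $j_{vw}(b) = j_{0v}(b)^{-1} j_{0w}(b)$. We define
$$
j \colon H(C) \to \bA
$$
to be $j_{vw}$ on $A_e$ for each edge $e = vw$. An edge path from $v$ to $w$ is sent to $j_{0v}(a)^{-1}j_{0w}(a)$. So closed paths are sent to $1$, and $j$ is well defined. The same telescoping, with any $b$ in place of $a$, shows that the image of $j$ contains $j_{vw}(A)$ for all vertices $v < w$ of $C$. Hence
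\begin{equation}\label{E:Onto}
j(H(C)) = \bA_C.
\end{equation}

For each piece $U$, put
$$
\Gamma_U = \bP_U \times H(U), \qquad N_U = \{ h \in H(U) \mid j(h) \in \bP_U \},
$$
and define $\Delta_U \colon H(U) \to \bA_U \times H(U)$ by $\Delta_U(h) = (j(h), h)$. Then $\Delta_U$ embeds $N_U$ in $\Gamma_U$, and $P_e \subset N_U$ for each edge $e$ of $U$. We let $\Gamma$ be the quotient of the free product of the groups $\Gamma_U$ by the relations
\begin{equation}\label{E:Gamma}
\Delta_U(b) = \Delta_{U'}(b) \qquad \text{for } e \subset U \cap U' \text{ and } b \in P_e.
\end{equation}
Each $\Gamma_U$ is finitely presented and $P$ is finitely generated, so $\Gamma$ is finitely presented.

\subsection*{An overgroup of $\Gamma$}
Let $\psi \colon G \to G'$ be any epimorphism that is injective on $\Phi$. Attach loops at $0$ and $2$-cells to $Z$ to get a complex $Z^*$ with $\pi_1(Z^*,0) = G'$, so that the inclusion $Z \subset Z^*$ induces $\psi \vert_\Phi$. Then attach $2$-cells to $X \cup_Z Z^*$ to kill the kernel of the natural map $G *_\Phi G' \to G'$. The resulting complex $X^*$ has the same vertices as $X$, and
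\begin{equation}\label{E:Star}
\pi_1(Z^*, 0) = \pi_1(X^*, 0) = G'.
\end{equation}

The preceding definitions extend to connected subcomplexes of $X^*$: factors $A_e$ are attached only to edges of $X$, and $j$ sends the new loops to $1$. In this subsection and the next, the pieces are the triangles of $X$ and $Z^*$. Let $\Gamma^*$ be the group defined by (\ref{E:Gamma}) for these pieces, and put
$$
\cF = F(X^*), \qquad M = H(X^*).
$$
The retractions $A_e \to \langle x_e \rangle$ from Proposition \ref{P:Pair}(ii) combine to give a retraction $q \colon M \to \cF$.

\begin{lemma}\label{L:Endo}
Let $U$ be a piece or an edge of $X$. Then $H(U)$ embeds in $M$, and $M$ has an endomorphism $r_U$ such that

{\rm (i)} the fixed subgroup of $r_U$ is $H(U)$, and $r_U(\cF) \subset \cF$;

{\rm (ii)} no element $g \, r_U(g)^{-1}$ is conjugate in $M$ to a nontrivial element of $G'$.

\noindent Moreover, each $A_e$ is a retract of $M$.
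\end{lemma}
\begin{proof}
Choose a vertex $u$ and a maximal tree $T_U$ of $U$, and extend $T_U$ to a maximal tree of $X$. The subgroup $G_u = \pi_1(X^*,u)$ is conjugate to $G'$ in $\cF$. By (\ref{E:Split}), the group $F^+ = G_u * F(T_U)$ is a retract of $\cF$. It equals $F(U)$ if $U = Z^*$, by (\ref{E:Star}), and it equals $G_u * F(U)$ otherwise.

Let $H^+$ be the star amalgam of $F^+$ with the groups $A_e$ for $e \subset U$. Extend the retraction $\cF \to F^+$ to a homomorphism $r \colon M \to H^+$ as follows: on $A_e$, it is the identity if $e \subset U$, and it factors through $A_e \to \langle x_e \rangle$ otherwise. Then $r$ is left inverse to the natural map $H^+ \to M$, so $H^+$ is a retract of $M$. It equals $H(U)$ if $U = Z^*$, and $G_u * H(U)$ otherwise. This proves the first assertion, and also the last one, since $H(e) = A_e$.

If $U = Z^*$, set $r_U = r$. Otherwise, choose an edge $e$ of $U$, and let $\beta$ be the automorphism of $G_u * H(U)$ that fixes $H(U)$ pointwise and conjugates $G_u$ by $x_e$. An element outside $H(U)$ has a normal form $h_0 g_1 h_1 \cdots g_n h_n$ with $n \geq 1$, where $h_0$ and $h_n$ may be trivial, and $\beta$ changes $h_0$ to $h_0x_e$. So the fixed subgroup of $\beta$ is $H(U)$, and we set $r_U = \beta \circ r$. In both cases, (i) holds.

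Let $\pi$ be the composition of the retractions $M \to H^+ \to F^+ \to G_u$, the last of which kills $F(T_U)$. Then $\pi \circ r_U = \pi$. So $g \, r_U(g)^{-1}$ lies in the normal subgroup $\ker \pi$, which meets $G_u$ trivially. This gives (ii).
\end{proof}

Let $D$ be the quotient of the free product of the groups $N_U$ obtained by identifying the copies of $P_e$ in $N_U$ and $N_{U'}$ whenever $e \subset U \cap U'$. The next proposition is the heart of the proof.

\begin{prop}\label{P:Inject}
The natural homomorphism $D \to M$ is injective.
\end{prop}
\begin{proof}
Let $\cK$ be a presentation complex for $A$ in which $a$ is one of the edges. For a connected subcomplex $C \subset X^*$, let $W(C)$ be obtained from $\overline{C}$ by attaching a copy $\cK_e$ of $\cK$ for each edge $e$ of $X$ in $C$, with the loop $a$ identified with the loop $e$. Then $\pi_1(W(C)) = H(C)$, and $W(C)$ is a subcomplex of $W = W(X^*)$.

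Let $\Omega = P^k \backslash \bA$. We write its elements as sequences of cosets $(\omega_0, \dots, \omega_{k+1})$ with $\omega_0 = \omega_{k+1} = P$, and denote the constant sequence by $o$. The group $M$ acts on $\Omega$ on the right through $j$. Let $\widetilde{W} \to W$ be the corresponding covering, whose vertex set is $\Omega$.

If $U$ is a piece or an edge of $X$, let $Y_U$ be the component of the preimage of $W(U)$ that contains $o$. By (\ref{E:Onto}), its vertex set $\Omega_U$ consists of the sequences that jump only at vertices of $U$. We have $\pi_1(Y_U, o) = N_U$ for a piece, and $\pi_1(Y_e, o) = P_e$ for an edge. An element of $\Omega$ with at most one jump equals $o$. Hence, for distinct pieces, $Y_U \cap Y_{U'}$ is $Y_e$ if they have a common edge $e$, and is $\{o\}$ otherwise. Likewise, $Y_e \cap Y_{e'} = \{o\}$ for $e \neq e'$. So all intersections of the complexes $Y_U$ are connected, and van Kampen's theorem gives
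$$
\pi_1(Y, o) = D, \qquad \text{where } Y = \bigcup_U Y_U.
$$
It suffices to show that $Y$ is $\pi_1$-injective in $\widetilde{W}$.

Let $\widetilde{X}$ be the preimage of $\overline{X^*}$ in $\widetilde{W}$. We first treat $Y \cap \widetilde{X}$. As $j$ kills closed paths, for each $\omega \in \Omega$ the map $X^* \to \overline{X^*}$ has a lift that sends each vertex $v$ to $\omega j_{0v}(a)$. Every cell of $\widetilde{X}$ of positive dimension belongs to exactly one of these lifts. Thus, $\widetilde{X}$ is obtained from the disjoint union of $\Omega$ and of copies $X^*_\omega$ of $X^*$ by identifying the vertex $v$ of $X^*_\omega$ with $\omega j_{0v}(a)$.

Fix $\omega$. Let $\eta$ be the sequence obtained from $\omega$ by replacing $\omega_0$ with $Pa^{-1}$, and let $J$ be the set of jumps of $\eta$. Since $a \notin P$, we have $\eta_0 \neq \eta_{k+1}$, so $J \neq \varnothing$. Now
$$
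\omega j_{0v}(a) = (\eta_0 a, \dots, \eta_v a, \eta_{v+1}, \dots, \eta_{k+1}),
$$
and away from $v$ this sequence has the same jumps as $\eta$. So if $v$ is a vertex of a piece $U$, then $\omega j_{0v}(a) \in \Omega_U$ if and only if $J \subset U$. It follows that a cell of $X^*_\omega$ of positive dimension lies in $Y$ if and only if it lies in the subcomplex
$$
C_\omega = \bigcup_{U \supset J} U.
$$

We claim that $C_\omega$ is $\pi_1$-injective in $X^*_\omega$. Pick $v \in J$, and let $C$ be the union of the triangles containing $J$. If $C$ is nonempty, it is a cone with apex $v$. If $J \not\subset Z$, then $C_\omega = C$ is empty or contractible. If $J \subset Z$, then $C_\omega = Z^* \cup C$. Here, if $C$ is nonempty, then $C \cap Z^*$ is also a cone with apex $v$, because $Z$ is full. So $\pi_1(C_\omega) = \pi_1(Z^*)$, and the claim follows from (\ref{E:Star}).

Up to homotopy, each of the vertex identifications above can be replaced by an arc. Apply Lemma \ref{L:Spaces} with $W_0 = \Omega \sqcup \bigsqcup X^*_\omega$ and $Y_0 = (\Omega \cap Y) \sqcup \bigsqcup C_\omega$, taking $E$ and $E'$ to be the vertex sets of $\bigsqcup X^*_\omega$ and $\bigsqcup C_\omega$. We conclude that $Y \cap \widetilde{X}$ is $\pi_1$-injective in $\widetilde{X}$.

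Finally, $\widetilde{W}$ is obtained from $\widetilde{X}$ by gluing on the disjoint union $\widetilde{\cK}$ of the preimages of the complexes $\cK_e$, along the preimage $E \subset \widetilde{\cK}$ of the loops $a$. The components of $E$ are lines and circles. They are $\pi_1$-injective in both $\widetilde{\cK}$ and $\widetilde{X}$, since $a$ and the $x_e$ have infinite order. Each $Y_U$ is a covering of $W(U)$, so $Y$ is obtained from $Y \cap \widetilde{X}$ by gluing on certain entire components of $\widetilde{\cK}$, along the components of $E$ that they contain. After replacing this gluing by a double mapping cylinder, a second application of Lemma \ref{L:Spaces} shows that $Y$ is $\pi_1$-injective in $\widetilde{W}$.
\end{proof}

From now on, we regard $D$ as a subgroup of $M$. By Lemma \ref{L:Endo}, each $N_U$ embeds in $D$. Since $j(D) \subset P^k$, we have
\begin{equation}\label{E:Meet}
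D \cap H(U) = N_U.
\end{equation}

\begin{cor}\label{C:Embed}
The group $\Gamma^*$ is the star amalgam with center $D$ and factors $\Gamma_U$, in which $N_U \subset D$ is identified with $\Delta_U(N_U)$. The natural maps $\Gamma_Z \to \Gamma$ and $\Gamma \to \Gamma^*$ are injective.
\end{cor}
\begin{proof}
The first assertion follows by comparing presentations. In particular, $\Gamma_{Z^*}$ embeds in $\Gamma^*$. Since $\psi$ is injective on $\Phi$, the group $H(Z^*) = H(Z) *_\Phi G'$ contains $H(Z)$, so $\Gamma_Z \subset \Gamma_{Z^*}$. The resulting embedding of $\Gamma_Z$ in $\Gamma^*$ factors through $\Gamma$, so $\Gamma_Z \to \Gamma$ is injective. By (\ref{E:Gamma}), we then have $\Gamma^* = \Gamma *_{\Gamma_Z} \Gamma_{Z^*}$, and this amalgam contains $\Gamma$.
\end{proof}

\subsection*{From representations of $G$ to representations of $\Gamma$}
Suppose that $G$ has a representation $\psi$ over $K$ that is injective on $\Phi$, and take $G' = \psi(G)$. We will show that $\Gamma^*$, and hence $\Gamma$, is linear over $K$.

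\begin{lemma}\label{L:M}
The group $M$ has a faithful representation $\rho_M$ over $K$ in which every element with unipotent image is conjugate into $G'$.
\end{lemma}
\begin{proof}
By (\ref{E:Split}), $\cF$ is the free product of $G'$ and $k$ infinite cyclic groups. Let $\rho_0$ be the representation of $\cF$ that factors through $G' \times \Z^k$, with $G'$ acting by its given representation and the generators of $\Z^k$ acting on extra summands by new variables. By Lemma \ref{L:Cut}(ii) and Proposition \ref{P:Bend}, the assertion holds with $\cF$ in place of $M$.

Pull back the resulting representation of $\cF$ by $q$. Also pull back a unipotent-free representation of each $A_e$ by a retraction $M \to A_e$. Let $\alpha$ be the sum of all these representations of $M$. Then $\alpha$ is injective on every factor of $M$ and unipotent-free on each $A_e$, and the elements of $\cF$ with unipotent image are conjugate into $G'$.

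For $g \in A_e \setminus \langle x_e \rangle$, we have $g \, q(g)^{-1} \in A_e \setminus \{1\}$. So $(\alpha, \alpha \circ q)$ cuts out $\langle x_e \rangle$ in $A_e$. For $g \in \cF \setminus \langle x_e \rangle$, we have $g \notin A_e$, and Lemma \ref{L:Endo} shows that $g \, r_e(g)^{-1}$ is an element of $\cF$ that is not conjugate into $G'$. So $(\alpha, \alpha \circ r_e)$ cuts out $\langle x_e \rangle$ in $\cF$. It remains to apply Proposition \ref{P:Bend} with $\rho_0 = \alpha$.
\end{proof}

The inclusions $\Gamma_U \subset \bA \times M$ respect the relations (\ref{E:Gamma}), so they define a homomorphism
$$
(\mathsf{a}, \mathsf{m}) \colon \Gamma^* \to \bA \times M.
$$
On $D$, it is given by $g \mapsto (j(g), g)$. Let $\rho_{\bA}$ be a unipotent-free representation of $\bA$, which exists by Proposition \ref{P:Pair}(iii). Then $(\rho_{\bA} \circ \mathsf{a}) \oplus (\rho_M \circ \mathsf{m})$ is injective on every factor of the star amalgam $\Gamma^*$.

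An element $(\alpha, h) \in \Gamma_U$ lies in $\Delta_U(N_U)$ exactly when $\alpha j(h)^{-1} = 1$. Hence the pair
$$
(\rho_{\bA} \circ \mathsf{a}, \ \rho_{\bA} \circ j \circ \mathsf{m})
$$
cuts out $N_U$ in $\Gamma_U$. If $g \in D \setminus N_U$, then $g \notin H(U)$ by (\ref{E:Meet}). So $g \, r_U(g)^{-1}$ is not conjugate into $G'$, by Lemma \ref{L:Endo}, and its image under $\rho_M$ is not unipotent. Hence the pair
$$
(\rho_M \circ \mathsf{m}, \ \rho_M \circ r_U \circ \mathsf{m})
$$
cuts out $N_U$ in $D$. By Proposition \ref{P:Bend}, $\Gamma^*$ is linear over $K$. By Corollary \ref{C:Embed}, so is $\Gamma$.

\subsection*{From representations of $\Gamma$ to representations of $G$}
We return to the original pieces. Let $\rho \colon \Gamma \to GL_n(K)$ be faithful. For each piece $U$, the inclusion $\Gamma_U \subset \bA_U \times H(U)$ induces an isomorphism of profinite completions. By (\ref{E:Gr}), the representation of $\Gamma_U$ given by $\rho$ extends to a representation $\rho_U$ of $\bA_U \times H(U)$.

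If $e \subset U \cap U'$, then $\rho_U \circ \Delta_U$ and $\rho_{U'} \circ \Delta_{U'}$ agree on $P_e$ by (\ref{E:Gamma}). By the uniqueness in (\ref{E:Gr}), they agree on $A_e$, and in particular at $x_e$. So the matrix
$$
\sigma(x_e) = \rho_U(\Delta_U(x_e))
$$
does not depend on the piece $U \supset e$. Each defining relation of $F(X)$ holds in $H(U)$ for the corresponding triangle $U$. Therefore, $\sigma$ defines a representation of $F(X)$, and hence of its subgroup $G = \pi_1(X,0)$.

If $h \in \Phi = \pi_1(Z,0) \subset H(Z)$, then $j(h) = 1$. So $\Delta_Z(h) = (1,h)$ lies in $\Gamma_Z$, and $\sigma(h) = \rho(1,h)$. By Corollary \ref{C:Embed}, applied with $G' = G$, the group $\Gamma_Z$ embeds in $\Gamma$. Since $\rho$ is faithful, $\sigma$ is injective on $\Phi$. This completes the proof of Theorem 3.

\end{document}
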